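\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\avv}{\langle v\rangle}

\begin{document}
\title[Large amplitude problem of the BGK model]{Large amplitude problem of the BGK model: A short proof by truncating the collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bhatnagar--Gross--Krook (BGK) equation replaces the Boltzmann collision operator by relaxation toward a local Maxwellian. Bae, Ko, Lee and Yun proved that its global equilibrium on the torus is exponentially stable under perturbations of large amplitude and small relative entropy. We give a short, self-contained proof of their theorem. Truncating the collision frequency produces a globally solvable model whose macroscopic fields satisfy a Volterra equation with a contractive kernel. One continuity argument then gives the decay and shows that the truncation is never active. The proof uses neither the H-theorem nor a small amplitude theory, and it lowers the required order of the velocity weight from $q>10$ to $q>5$.
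\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{BGK model}
The BGK model \cite{BGK} describes a rarefied gas in which collisions drive the distribution function toward local equilibrium. On the torus $\T^3=\R^3/\mathbb{Z}^3$ it reads
\begin{equation}\label{BGK}
\partial_tF+v\cdot\nabla_xF=\nu(\M(F)-F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
for $t\ge0$, $x\in\T^3$ and $v\in\R^3$. The local Maxwellian and the macroscopic fields are given by
\[
\M(F)=\frac{\rho}{(2\pi T)^{3/2}}e^{-\frac{|v-U|^2}{2T}},\qquad
(\rho,\ \rho U,\ \rho|U|^2+3\rho T)=\int_{\R^3}(1,v,|v|^2)F\,dv,
\]
and the collision frequency is
\begin{equation}\label{freq}
\nu=\rho^aT^b,\qquad a\ge b\ge0.
\end{equation}
The right-hand side of \eqref{BGK} is taken to be zero where $\rho=0$.

For constant $\nu$, global weak solutions are due to Perthame \cite{Perthame}, and weighted $L^\infty$ bounds and uniqueness to Perthame and Pulvirenti \cite{PP}. Small perturbations of a global Maxwellian are treated in \cite{Yun} and, in bounded domains, in \cite{CKP}.

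In the large amplitude problem the perturbation is bounded, but is small only in an integral sense. For the Boltzmann equation this problem was studied in \cite{DHWY,DW}, building on the $L^2$--$L^\infty$ method of Guo \cite{Guo}. Duan, Wang and Yang \cite{DWY} obtained global solutions of the ellipsoidal BGK model when the relative entropy is small and the moments of the freely transported perturbation are uniformly small after a short time. Bae, Ko, Lee and Yun \cite{BKLY} dispensed with the second condition for \eqref{BGK} and proved exponential decay. Recently Lee \cite{Lee} proved, for $\nu=1$, exponential decay of the entropy of solutions that obey uniform pointwise upper and lower bounds. To pass to decay in weighted $L^\infty$, that work invokes the theorem of \cite{BKLY}. We know of no proof of this theorem other than the original one, and our purpose is to give a simpler one.

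\subsection{Main theorem and scheme of proof}
Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+f$. We use the following notation.
\begin{itemize}
\item The relative entropy is $\mathcal{E}(F)=\int_{\T^3\times\R^3}F\ln(F/\mu)\,dvdx$.
\item The weight is $\avv^q=1+|v|^q$, its reciprocal is $\avv^{-q}$, and
\[
\|f\|=\|f\|_{L^{\infty,q}_{x,v}}=\esssup_{x,v}\,\avv^q|f(x,v)|.
\]
\item The norm of $L^p(\T^3)$ is $\|\cdot\|_p$.
\item Free transport is $S_tg(x,v)=g(x-vt,v)$. It preserves $\|\cdot\|$.
\end{itemize}
An equation $\partial_tF+v\cdot\nabla_xF=H$ is understood in the mild sense: for every $t$ and almost every $(x,v)$,
\begin{equation}\label{mild}
F(t)=e^{-\lambda t}S_tF_0+\int_0^te^{-\lambda(t-s)}S_{t-s}(H+\lambda F)(s)\,ds.
\end{equation}
An integrating factor along characteristics shows that this condition does not depend on $\lambda\in\R$. By a \emph{solution} we mean a measurable mild solution $F\ge0$ such that $\|F(t)\|$ is bounded on bounded time intervals.

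\begin{theorem}\label{main}
Let $q>5$ and $a\ge b\ge0$. For all $M_0,C_0>0$ there is $\varepsilon=\varepsilon(M_0,C_0)>0$ with the following property. Suppose that $F_0=\mu+f_0\ge0$ satisfies
\begin{gather}
\int_{\R^3}F_0(x-vt,v)\,dv\ge C_0\qquad\text{for }t\ge0,\ x\in\T^3,\label{lower}\\
\int_{\T^3\times\R^3}(1,v,|v|^2)f_0\,dvdx=0,\label{normal}\\
\|f_0\|_{L^{\infty,q}_{x,v}}\le M_0,\qquad \mathcal{E}(F_0)\le\varepsilon.\notag
\end{gather}
Then \eqref{BGK}--\eqref{freq} has a unique global solution $F=\mu+f$, and
\[
\|f(t)\|_{L^{\infty,q}_{x,v}}\le C_{M_0}e^{-kt}\qquad\text{for all }t\ge0.
\]
Here $k>0$ is an absolute constant, and $C_{M_0}$ depends only on $M_0$ and the fixed exponents $q,a,b$.
\end{theorem}

For $q>10$ this is \cite[Theorem 1.1]{BKLY}. The proof given there follows the solution through three regimes. The first two are handled by the H-theorem, a local theory, two rounds of bounds on the macroscopic fields and an iterated Duhamel formula. The third needs a separate small amplitude theory, which rests on a splitting from \cite{BG}, a known linear decay theorem and velocity averaging.

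Our proof treats all times together. Let $m(t,x)\in\R^5$ be the vector of conserved moments of $f$. We multiply $\nu$ by a cutoff function of $m$. The result is again a BGK model, and Picard iteration gives it a bounded global solution. The moments of this solution satisfy
\[
m(t)=\bar m(t)+\int_0^tK_{t-s}m(s)\,ds+\text{nonlinear terms},
\]
where $\bar m$ is the moment vector of the damped free flow $e^{-t}S_tf_0$. On mean-zero functions in $L^2(\T^3)$, the norm of $K_t$ is at most $e^{-t}$, and at most $e^{-t}/2$ for large $t$. Its time integral is therefore less than one, and this is the source of exponential decay. A change of variables turns the $L^2$ bound on $m$ into an $L^\infty$ bound on $m-\bar m$. The vector $\bar m$ need not be small in $L^\infty$, but \eqref{lower} keeps it well inside the set where the cutoff equals one. Hence the truncated solution solves \eqref{BGK}. Entropy is used only once, to see that $f_0$ is small in $L^1$.

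Several ingredients come from earlier work. Lemma \ref{PPlemma} is due to \cite{PP}, and the expansion in conserved variables is that of \cite{Yun}. The moments of a solution are bounded by those of the damped free flow, up to entropy terms, in \cite[Lemma 4.2]{DWY}. The change of variables in Lemma \ref{gain} is standard in the $L^2$--$L^\infty$ method \cite{Guo}, and the quantity $\int_0^t\|f(s)\|ds$ appears in the bootstrap arguments of \cite{DW,BKLY}. Volterra equations for moments are familiar from Landau damping \cite{MV}. The matrix bound in Lemma \ref{contraction} is used in \cite[Section 3]{Lee}, with a velocity ball in place of the Gaussian, to obtain a space-time coercivity estimate. All the estimates we need are proved below, apart from textbook facts such as the inequalities of Gr\"onwall and Pinsker.

Section 2 collects the properties of the local Maxwellian. In Section 3 we solve the truncated model. In Section 4 we prove its decay and deduce Theorem \ref{main}.

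\section{Linearization and basic estimates}
From now on $q,a,b$ are fixed, and constants may depend on them. Put
\[
\e(v)=\Big(1,\ v,\ \frac{|v|^2-3}{\sqrt6}\Big)\in\R^5,\qquad w(v)=|\e(v)|\avv^{-q}\le C(1+|v|)^{2-q}.
\]
The components of $\e$ are orthonormal in $L^2(\mu\,dv)$, and $w$ is integrable because $q>5$. To $F=\mu+f$ we attach the moment vector
\begin{equation}\label{moments}
m=\int_{\R^3}\e f\,dv=\Big(\rho-1,\ \rho U,\ \frac{\rho|U|^2+3\rho T-3\rho}{\sqrt6}\Big),\qquad |m|\le C\|f\|.
\end{equation}
The map $(\rho,U,T)\mapsto m$ is a diffeomorphism of $\{\rho>0,\,T>0\}$ onto an open set $\Omega\subset\R^5$. We may thus write $\nu(m)$ and $\M_m$ for $m\in\Omega$, with $\nu(0)=1$ and $\M_0=\mu$. Every $m$-derivative of $\M_m$ is bounded by a Gaussian in $v$, locally uniformly in $m$. Hence $m\mapsto\M_m$ is smooth for the norm $\|\cdot\|$.

\begin{lemma}\label{linearize}
We have $\nabla_m\M_m|_{m=0}=\e\mu$.
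\end{lemma}
\begin{proof}
The function $\ln\M_m$ is a linear combination of the components of $\e$, with coefficients smooth in $m$. So $\partial_{m_j}\M_m|_{m=0}=(z_j\cdot\e)\mu$ for some $z_j\in\R^5$. Differentiating the identity $\int\e(\M_m-\mu)dv=m$ and using orthonormality, we find that $z_j$ is the $j$-th unit vector.
\end{proof}

\begin{lemma}[\cite{PP}]\label{PPlemma}
There is $N_q\ge1$ such that $\|\M(F)\|\le N_q\|F\|$ for every $F=F(v)\ge0$ with $\|F\|<\infty$ and $\rho>0$.
\end{lemma}
\begin{proof}
We have $3\rho T=\int|v-U|^2F\,dv>0$. By Chebyshev's inequality, the ball $B=\{|v-U|\le\sqrt{6T}\}$ carries at least half of the mass of $F$. Therefore
\[
\rho T^{-3/2}\le C\|F\|\sup_{B}\avv^{-q}.
\]
This gives $\rho T^{-3/2}\le C\|F\|$, and also $\rho T^{-3/2}|U|^q\le C\|F\|$ when $|U|\ge2\sqrt{6T}$. Next, splitting the integral at $|v|=\sqrt T$,
\[
3\rho T\le\int_{\R^3}|v|^2F\,dv\le\rho T+C\|F\|T^{(5-q)/2}.
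\]
Thus $\rho T^{-3/2}T^{q/2}\le C\|F\|$, which also bounds $\rho T^{-3/2}|U|^q$ when $|U|<2\sqrt{6T}$. Since $|v|^q\le C(|U|^q+|v-U|^q)$, we conclude that
\[
\avv^q\M(F)\le C\rho T^{-3/2}\big(1+|U|^q+T^{q/2}\big)\le C\|F\|.\qedhere
\]
\end{proof}

For $c,A>0$ define
\[
D(c,A)=\{m\in\Omega:\ \rho\ge c,\ \|\M_m\|\le A\}.
\]

\begin{lemma}\label{compact}
The set $D(c,A)$ is compact, and it lies in the interior of $D(c',A')$ whenever $0<c'<c$ and $A'>A$. On $D(c,A)$ the frequency $\nu$ is bounded by a constant depending on $A$ but not on $c$.
\end{lemma}
\begin{proof}
On $D(c,A)$ we have $\rho+\rho|U|^2+3\rho T=\int(1+|v|^2)\M_m\,dv\le CA$. This bounds $\nu=\rho^{a-b}(\rho T)^b$. Together with $\rho\ge c$ and $\rho(2\pi T)^{-3/2}=\M_m(U)\le A$, it confines $(\rho,U,T)$ to a compact subset of $\{\rho>0,\,T>0\}$. The remaining claims follow from the continuity of $\rho$ and $\|\M_m\|$ on $\Omega$.
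\end{proof}

\section{Existence theory for the truncated model}
Fix $0<c\le1$ and $A\ge\|\mu\|$. By Lemma \ref{compact} there is a smooth function $\chi:\R^5\to[0,1]$ such that
\[
\chi=1\ \text{ on } D(c/2,2A),\qquad \chi=0\ \text{ outside } D(c/3,3A).
\]
Set $\tilde\nu=\chi\nu$. Extended by zero, $\tilde\nu(m)$ and $\tilde\nu(m)\M_m$ are smooth and compactly supported in $m\in\R^5$, hence Lipschitz. The truncated model is
\begin{equation}\label{trunc}
\partial_tF+v\cdot\nabla_xF=\tilde\nu(m)(\M_m-F),\qquad F(0)=F_0,
\end{equation}
where $m=m(t,x)$ is given by \eqref{moments}. In the rest of the paper \emph{$C$ may depend on $A$, but not on $c$ or $\chi$.}

\begin{lemma}\label{exist}
Let $F_0\ge0$ and $\|F_0\|\le A$. Then \eqref{trunc} has a global solution, unique on every interval $[0,t_1]$, and $\|F(t)\|\le3A$. If \eqref{normal} holds, then $\int_{\T^3}m(t,x)\,dx=0$ for all $t$.
\end{lemma}
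\begin{proof}
Let $\Lambda=\max\tilde\nu$ and $G(F)=\tilde\nu(m)\M_m+(\Lambda-\tilde\nu(m))F$. With $\lambda=\Lambda$ in \eqref{mild}, the equation becomes
\[
F(t)=e^{-\Lambda t}S_tF_0+\int_0^te^{-\Lambda(t-s)}S_{t-s}G(F(s))\,ds.
\]
If $F\ge0$ and $\|F\|\le3A$, then $G(F)\ge0$ and $\|G(F)\|\le3A\Lambda$, because $\|\M_m\|\le3A$ wherever $\tilde\nu(m)\ne0$. So the Picard iterates starting from $F^0=0$ satisfy $F^n\ge0$ and $\|F^n(t)\|\le3A$. The map $G$ is Lipschitz on bounded sets for the norm $\|\cdot\|$. If $L$ is its Lipschitz constant on the ball of radius $3A$, induction gives
\[
\|F^{n+1}(t)-F^n(t)\|\le3A(Lt)^n/n!.
\]
The iterates therefore converge to a global solution. Uniqueness follows from the Lipschitz property and Gr\"onwall's inequality. Finally, $\int\e\,\tilde\nu(m)(\M_m-F)\,dv=0$, so \eqref{mild} with $\lambda=0$ shows that $\int m\,dx$ is constant.
\end{proof}

For this solution, $f=F-\mu$ satisfies $\|f(t)\|\le4A$ and
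\begin{equation}\label{feq}
\partial_tf+v\cdot\nabla_xf+f=h,\qquad h=(m\cdot\e)\mu+\Gamma,
\end{equation}
where
\[
\Gamma=\big[\tilde\nu(m)(\M_m-\mu)-(m\cdot\e)\mu\big]+(1-\tilde\nu(m))f.
\]
The truncation makes $\Gamma$ quadratic from the initial time on.

\begin{lemma}\label{quadratic}
We have $|\Gamma|\le C\|f(t)\|\,|m|\,\avv^{-q}$ and $|h|\le C|m|\,\avv^{-q}$.
\end{lemma}
\begin{proof}
Since $|m|\le C\|f(t)\|\le C$, it suffices to show that, for all $m\in\R^5$,
\begin{equation}\label{taylor}
|1-\tilde\nu(m)|\le C|m|,\qquad \big\|\tilde\nu(m)(\M_m-\mu)-(m\cdot\e)\mu\big\|\le C|m|^2.
\end{equation}
Choose $r>0$, depending only on $q$, such that $\{|m|\le r\}\subset D(1/2,2\|\mu\|)$. On this ball $\tilde\nu=\nu$, and \eqref{taylor} follows from Taylor's formula, $\nu(0)=1$ and Lemma \ref{linearize}. For $|m|>r$ we use only the bounds $\tilde\nu\le C$ and $\|\tilde\nu\M_m\|\le C$, which hold by Lemma \ref{compact}. They show that both left-hand sides are at most $C(1+|m|)$, and this implies \eqref{taylor} because $|m|>r$.
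\end{proof}

\section{Control of the macroscopic fields and decay estimate}
Define
\[
\bar m(t,x)=e^{-t}\int_{\R^3}\e(v)f_0(x-vt,v)\,dv,\qquad
\eta=\Big(\int_{\T^3\times\R^3}|\e||f_0|\,dvdx\Big)^{1/4}.
\]
The main estimate of the paper is the following.

\begin{proposition}\label{decay}
There are an absolute constant $k>0$ and constants $\eta_0,C_*>0$, depending on $A$ but not on $c$ or $\chi$, with the following property. If $F_0\ge0$ satisfies $\|F_0\|\le A$, \eqref{normal} and $\eta\le\eta_0$, then the solution of \eqref{trunc} obeys
\[
\|f(t)\|\le C_*e^{-kt},\qquad \|m(t)-\bar m(t)\|_\infty\le C_*\eta\,e^{-kt}\qquad\text{for all }t\ge0.
\]
\end{proposition}

\subsection{Two estimates for free transport}
For $\phi:\T^3\to\R^5$ put
\[
K_t\phi(x)=e^{-t}\int_{\R^3}\e(v)\,\big(\e(v)\cdot\phi(x-vt)\big)\,\mu(v)\,dv.
\]

\begin{lemma}\label{contraction}
There are an absolute constant $k\in(0,1/2)$ and a function $\sigma\ge0$ such that
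\[
\gamma:=\int_0^\infty e^{2kt}\sigma(t)\,dt<1
\]
and $\|K_t\phi\|_2\le\sigma(t)\|\phi\|_2$ for every $\phi\in L^2(\T^3;\R^5)$ with mean zero.
\end{lemma}
\begin{proof}
The operator $K_t$ multiplies the Fourier coefficient of index $n\in\mathbb{Z}^3$ by the matrix $e^{-t}\Phi(2\pi tn)$, where
\[
\Phi(\xi)=\int_{\R^3}\e\otimes\e\;e^{-i\xi\cdot v}\mu\,dv.
\]
For $z\in\mathbb{C}^5$, the function $e^{-i\xi\cdot v}(\e\cdot z)$ has norm $|z|$ in $L^2(\mu\,dv)$, and $\Phi(\xi)z$ lists its coefficients along the components of $\e$. Bessel's inequality gives $|\Phi(\xi)z|\le|z|$. By the Riemann--Lebesgue lemma there is $t_0>0$ such that $|\Phi(\xi)z|\le|z|/2$ for all $z$ when $|\xi|\ge2\pi t_0$.

Only indices with $|n|\ge1$ occur in $\phi$. By Parseval's identity we may therefore take $\sigma(t)=e^{-t}$ for $t<t_0$ and $\sigma(t)=e^{-t}/2$ for $t\ge t_0$. Then $\int_0^\infty\sigma\,dt=1-e^{-t_0}/2<1$, and $\gamma<1$ for small $k>0$ by dominated convergence.
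\end{proof}

\begin{lemma}\label{gain}
For $t>0$, $x\in\T^3$ and $\phi\in L^4(\T^3;\R^5)$,
\[
\int_{\R^3}w(v)|\phi(x-vt)|\,dv\le C(1+t^{-1})^{3/4}\|\phi\|_4.
\]
\end{lemma}
\begin{proof}
Divide $\R^3$ into the unit cubes $Q$ of the integer lattice. The cube $x-tQ$ is covered by at most $(1+t)^3$ period cells. By H\"older's inequality and the substitution $y=x-vt$,
\[
\Big(\int_Q|\phi(x-vt)|\,dv\Big)^4\le\int_Q|\phi(x-vt)|^4\,dv\le\frac{(1+t)^3}{t^3}\|\phi\|_4^4.
\]
It remains to sum over $Q$, using that $\sum_Q\sup_Qw<\infty$ for $q>5$.
\end{proof}

\subsection{Global decay estimate}
\begin{proof}[Proof of Proposition \ref{decay}]
Take $k$ from Lemma \ref{contraction} and set
\[
I(t)=\int_0^t\|f(s)\|\,ds.
\]
This function is finite, continuous and nondecreasing. By \eqref{feq},
\begin{align}
f(t)&=e^{-t}S_tf_0+\int_0^te^{-(t-s)}S_{t-s}h(s)\,ds,\label{duhamelf}\\
m(t)&=\bar m(t)+\int_0^te^{-(t-s)}\int_{\R^3}\e\,S_{t-s}h(s)\,dvds.\label{duhamelm}
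\end{align}
We have $\|m(t)\|_\infty\le C$. Also $\|\bar m(t)\|_\infty\le Ce^{-t}$ and $\|\bar m(t)\|_1\le\eta^4e^{-t}$, so that $\|\bar m(t)\|_2\le C\eta^2e^{-t}$.

\smallskip
\noindent(Estimate of $m$ in $L^2$.) Insert $h=(m\cdot\e)\mu+\Gamma$ in \eqref{duhamelm}. The first part contributes $\int_0^tK_{t-s}m(s)\,ds$, and $m(s)$ has mean zero by Lemma \ref{exist}. We apply Lemma \ref{contraction} to this part, and Lemma \ref{quadratic} with Minkowski's inequality to $\Gamma$:
\[
\|m(t)\|_2\le C\eta^2e^{-t}+\int_0^t\sigma(t-s)\|m(s)\|_2\,ds+C\int_0^te^{-(t-s)}\|f(s)\|\,\|m(s)\|_2\,ds.
\]
Since $2k<1$, the finite quantity $Y(t)=\sup_{s\le t}e^{2ks}\|m(s)\|_2$ satisfies
\[
Y(t)\le C\eta^2+\gamma Y(t)+C\int_0^t\|f(s)\|Y(s)\,ds.
\]
We absorb $\gamma Y(t)$ in the left-hand side, and Gr\"onwall's inequality gives $Y(t)\le C\eta^2e^{CI(t)}$. Consequently
\begin{equation}\label{L4}
\|m(t)\|_4\le\|m(t)\|_2^{1/2}\|m(t)\|_\infty^{1/2}\le C\eta\,e^{CI(t)}e^{-kt}.
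\end{equation}

\smallskip
\noindent(Estimate of $m-\bar m$ in $L^\infty$.) By Lemma \ref{quadratic}, $|\e||h|\le Cw|m|$. Hence \eqref{duhamelm}, Lemma \ref{gain} and \eqref{L4} yield
\begin{equation}\label{Linfty}
\|m(t)-\bar m(t)\|_\infty\le C\int_0^te^{-\tau}(1+\tau^{-1})^{3/4}\|m(t-\tau)\|_4\,d\tau\le C\eta\,e^{CI(t)}e^{-kt},
\end{equation}
because $e^{-(1-k)\tau}(1+\tau^{-1})^{3/4}$ is integrable on $(0,\infty)$.

\smallskip
\noindent(Estimate of $f$.) By Lemma \ref{quadratic}, \eqref{Linfty} and the bound on $\|\bar m\|_\infty$,
\[
\|h(s)\|\le C\|m(s)\|_\infty\le C\big(1+\eta\,e^{CI(t)}\big)e^{-ks}\qquad\text{for }s\le t.
\]
So \eqref{duhamelf} gives a constant $C_1=C_1(A)>0$ such that
\begin{equation}\label{closed}
\|f(t)\|\le C_1\big(1+\eta\,e^{C_1I(t)}\big)e^{-kt}\qquad\text{for all }t\ge0.
\end{equation}
Let $\eta\le\eta_0:=\frac12e^{-2C_1^2/k}$. If $I(t)=2C_1/k$ at some time $t$, then integrating \eqref{closed} over $[0,t]$ gives $I(t)\le\frac32C_1/k$, a contradiction. As $I$ is continuous and $I(0)=0$, we have $I(t)<2C_1/k$ for all $t$. Now \eqref{closed} and \eqref{Linfty} are the asserted bounds.
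\end{proof}

\subsection{Proof of main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
(Existence and decay.) Take
\[
c=\min\{1,C_0\},\qquad A=N_q(M_0+\|\mu\|),
\]
and let $F$ be the solution of \eqref{trunc} given by Lemma \ref{exist}. The vector $\bar m(t)$ is the one that \eqref{moments} attaches to the distribution
\[
\mu+e^{-t}S_tf_0=(1-e^{-t})\mu+e^{-t}S_tF_0.
\]
This distribution is nonnegative, its norm is at most $M_0+\|\mu\|$, and by \eqref{lower} its density is at least $c$. So Lemma \ref{PPlemma} gives $\bar m(t,x)\in D(c,A)$ for every $t$ and almost every $x$. By Lemma \ref{compact} there is $\delta=\delta(M_0,C_0)>0$ such that every point within distance $\delta$ of $D(c,A)$ belongs to $D(c/2,2A)$.

By \eqref{normal}, $F_0$ and $\mu$ are probability densities on $\T^3\times\R^3$. For such densities the Csisz\'ar--Kullback--Pinsker inequality (see \cite[Lemma 2.5]{Tsybakov}) states that $\|F_0-\mu\|_{L^1_{x,v}}^2\le2\mathcal{E}(F_0)$. Splitting the integral that defines $\eta$ at $|v|=R\ge1$, we obtain
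\[
\eta^4\le C\big(R^2\sqrt\varepsilon+M_0R^{5-q}\big).
\]
Choose first $R$ and then $\varepsilon$, depending only on $M_0$ and $C_0$, so that $\eta\le\min\{\eta_0,\delta/C_*\}$. Proposition \ref{decay} gives $|m-\bar m|\le\delta$, and hence $\chi(m)=1$, for every $t$ and almost every $x$. Thus $F$ solves \eqref{BGK}. The same proposition gives the decay estimate with $C_{M_0}=C_*$, which does not depend on $C_0$.

\smallskip
\noindent(Uniqueness.) Consider two solutions of \eqref{BGK} on $[0,t_1]$ with datum $F_0$, both of norm at most $B$. Their collision frequencies $\rho^{a-b}(\rho T)^b$ are bounded by some $\Lambda$. For $\lambda=\Lambda$ the integrand in \eqref{mild} is nonnegative, so both solutions are at least $e^{-\Lambda t}S_tF_0$. By \eqref{lower} and Lemma \ref{PPlemma}, their moment vectors lie in $D(c',A')$, where
\[
c'=ce^{-\Lambda t_1},\qquad A'=N_q(B+\|\mu\|).
\]
Both therefore solve the truncated model with parameters $(c',A')$, and they coincide by Lemma \ref{exist}.
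\end{proof}

\end{document}
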